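\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\R{\mathbb R}
\def\K{\mathbb K}
\def\E{\mathbb E}
\def\cN{\mathcal N}
\def\cU{\mathcal U}
\def\ba{\mathbf a}
\def\bd{\mathbf d}
\def\bn{\mathbf n}
\def\by{\mathbf y}
\def\bz{\mathbf z}
\DeclareMathOperator{\dep}{dep}

\begin{document}
\title{On the multiplicity of overlaps for algebraic self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi=\{\lambda x+a\}_{a\in D}$ be an IFS on $\R$ with algebraic parameters, no exact overlaps and similarity dimension $s<1$. Suppose that no conjugate of $\lambda$ has modulus one. The number of cylinders of generation $n$ next to a given one is known to be $e^{o(n)}$, and it is unbounded unless the open set condition holds. We show that all its moments, with respect to any Bernoulli measure with positive weights, are bounded in $n$. It follows that the $L^q$ sums of the self-similar measures of $\Phi$ are determined up to a bounded factor for every real $q$, which removes the subexponential errors from the theorems of Hochman and Shmerkin. It also follows that the attractor has positive and finite $s$-dimensional packing measure. This gives explicit self-similar sets of zero Hausdorff measure and positive packing measure.
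\end{abstract}
\maketitle

\section{Introduction}

Overlapping self-similar sets and measures on the line are now well understood at the level of dimension, through the work of Hochman \cite{Ho} and Shmerkin \cite{Sh} and the recent proofs of the exact overlaps conjecture \cite{KK,OA}. These results identify exponents. They leave subexponential factors undetermined, and it is these factors that decide whether a set has positive measure in its dimension. When the similarity dimension exceeds one, the finer question is that of absolute continuity; see \cite{Va} and the very recent \cite{AC1,AC2} for algebraic Bernoulli convolutions.

In this paper we treat similarity dimension less than one. For a large class of algebraic systems we show that the subexponential factors are bounded. We first fix some notation.

Let $\Phi=\{\phi_a(x)=\lambda x+a\}_{a\in D}$ be a homogeneous iterated function system (IFS), where $0<|\lambda|<1$ and $D\subset\R$ has $\ell\ge2$ elements. Let $K$ be its attractor, $\pi:D^{\mathbb N}\to K$ the coding map and $s=\log\ell/\log|\lambda|^{-1}$ the similarity dimension. For $u=u_0\dots u_{n-1}\in D^n$ put $\phi_u=\phi_{u_0}\circ\dots\circ\phi_{u_{n-1}}$. The system has \emph{no exact overlaps} if distinct words give distinct maps. Probability vectors $p=(p_a)_{a\in D}$ always have positive entries. We write $p_u=p_{u_0}\cdots p_{u_{n-1}}$ and use the same letter for a vector and its Bernoulli measure. For the self-similar measure $\mu=p\circ\pi^{-1}$ and $q\in\R$, set
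\[
\Theta_\mu(q,r)=\sup\sum_i\mu(B(x_i,r))^q,\qquad
\tau_\mu(q)=\liminf_{r\to0}\frac{\log\Theta_\mu(q,r)}{\log r},
\]
where the supremum is over families of disjoint closed balls centred in $K$. Let $E_\mu(\alpha)$ be the set of points at which $\mu$ has local dimension $\alpha$, and let
\[
T(q)=\frac{\log\sum_{a}p_a^q}{\log|\lambda|}.
\]
For $u\in D^n$ and $R>0$, the set of \emph{neighbours} of $u$ is
\[
\cN_R(u)=\{v\in D^n:\ |\phi_v(0)-\phi_u(0)|\le R|\lambda|^n\}.
\]
The \emph{depth} $\dep_R(u)$ is the least $L\ge0$ such that every neighbour has the same first $n-L$ letters as $u$.

Let us review what is known when there are no exact overlaps and $s<1$. The numbers $\#\cN_R(u)$ are bounded exactly when the open set condition holds, and this is equivalent to $\mathcal H^s(K)>0$ \cite{BG,Sc}. For algebraic parameters, Hochman \cite{Ho} proved that $\dim_H\mu=T'(1)$, and Shmerkin \cite{Sh} that $\tau_\mu=T$ on $[1,\infty)$. Barral and Feng \cite{BF} obtained $\tau_\mu=T$ on $[0,1]$, with the corresponding multifractal formalism. They also proved the \emph{asymptotically weak separation condition} (AWSC), namely
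\[
\max_{u\in D^n}\#\cN_R(u)=e^{o(n)}.
\]

More is known for typical parameters. B\'ar\'any, Simon and \'Spiewak \cite{BSS} computed the whole multifractal spectrum for almost all translations. Peres, Simon and Solomyak \cite{PSS} found families in which almost every attractor has zero Hausdorff measure and positive packing measure $\mathcal P^s$. Their proof uses transversality, and to our knowledge no explicit example has been given. Orponen \cite{Or} showed that $\mathcal P^s(K)$ can vanish although $\dim_HK=s<1$. So positivity does not follow from the dimension formula.

\begin{de}
We call $\Phi$ hyperbolic algebraic if $\lambda$ and the elements of $D$ are algebraic numbers and no Galois conjugate of $\lambda$ has modulus one.
\end{de}

The condition on the conjugates holds whenever $\lambda^{-1}$ is not a conjugate of $\lambda$, and in particular for every rational $\lambda$. Our main result says that such systems satisfy the open set condition on average.

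\begin{thm}\label{thm-main}
Let $\Phi$ be hyperbolic algebraic, with no exact overlaps and $s<1$. Let $\eta$ be a probability vector and $k\ge1$ an integer, and let $R,A>0$. Then there is $C$ such that for all $n,L\ge1$,
\[
\sum_{u\in D^n}\eta_u\,(\#\cN_R(u))^k\le C,\qquad
\eta\{u\in D^n:\dep_R(u)\ge L\}\le CL^{-A}.
\]
\end{thm}

Consequently the overlaps change no moment sum by more than a constant factor.

\begin{thm}\label{thm-Lq}
Let $\Phi$ be as in Theorem \ref{thm-main} and let $\mu=p\circ\pi^{-1}$.
\begin{itemize}
\item[(i)] For every $q\in\R$ there is $C$ such that
\[
C^{-1}r^{T(q)}\le\Theta_\mu(q,r)\le Cr^{T(q)}\qquad(0<r<1).
\]
\item[(ii)] The entropy of $\mu$ with respect to the dyadic intervals of length $2^{-n}$ equals $T'(1)\,n\log2+O(1)$.
\item[(iii)] For every probability vector $\eta$, every $\delta>0$ and $\eta$-a.e.\ $\omega$,
\[
\log\mu(B(\pi\omega,|\lambda|^n))=\log p_{\omega_0\dots\omega_{n-1}}+O(n^\delta).
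\]
In particular $\dim_HE_\mu(T'(q))=qT'(q)-T(q)$ for every $q\in\R$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm-pack}
If $\Phi$ is as in Theorem \ref{thm-main}, then $0<\mathcal P^s(K)<\infty$.
\end{thm}

\begin{ex}
Let $X=\{\sum_{j\ge0}a_j10^{-j}:a_j\in\{0,1,3\}\}$ and $s=\log9/\log10$. Then $K=X+\sqrt2X$ satisfies $\mathcal H^s(K)=0$ and $0<\mathcal P^s(K)<\infty$.
\end{ex}

Here $\lambda=1/10$ and $D=\{0,1,3\}+\sqrt2\{0,1,3\}$. There are no exact overlaps, so Theorem \ref{thm-pack} applies. Moreover $D-D=E-E$ for $E=\{0,1,2,3\}+\sqrt2\{0,1,2,3\}$. Two of the $16^n$ sums $\sum_{j<n}e_j10^{-j}$ with $e_j\in E$ differ by $O(16^{-n})$. Hence the maps $\phi_u^{-1}\phi_v$, $u\neq v$, accumulate at the identity, and $\mathcal H^s(K)=0$ by \cite{BG}.

The proof of Theorem \ref{thm-main} sorts the neighbours that branched off $L$ steps earlier by the number $t$ of letters in which they differ from $u$. If $t$ is comparable to $L$, they are exponentially rare. This rests on Shmerkin's theorem, applied to a slightly larger system. If $t=O(\log L)$, they do not exist for large $L$, by the subspace theorem. Bounds of this kind for digit changes are well known; see \cite{BE}. The main step is the range between these two. If such neighbours were common, we could add many randomly shifted copies of the patterns that produce them, and contradict the estimate for $t$ comparable to $L$. We have not seen this argument elsewhere. Its conclusion resembles the sharp threshold theorem of Tillich and Z\'emor \cite{TZ} for codes of large minimal distance.

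The method does not cover unequal ratios, exact overlaps, or ratios with a conjugate on the unit circle. It would be interesting to know whether Theorem \ref{thm-pack} holds for every algebraic self-similar set of dimension less than one.

Section \ref{S-2} contains preliminaries. In Section \ref{S-3} we state the theorems of Shmerkin and Evertse and draw the consequences we need. Theorem \ref{thm-main} is proved in Section \ref{S-4}, apart from one proposition whose proof occupies Section \ref{S-5}. Theorems \ref{thm-Lq} and \ref{thm-pack} are proved in Section \ref{S-6}.

\section{Preliminaries}\label{S-2}

From now on $\Phi$ is as in Theorem \ref{thm-main}. We assume that $\lambda>0$. The general case follows by passing to the second iterate of $\Phi$ and appending a letter to words of odd length. Thus $\ell\lambda<1$. Put
\[
\Delta=D-D,\qquad \Gamma=\operatorname{diam}K=\frac{\max\Delta}{1-\lambda}.
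\]
For a word $e=e_0\dots e_{n-1}$ of real numbers or vectors, let $e_{<j}=e_0\dots e_{j-1}$, let $|e|$ be the number of nonzero letters, and set
\[
V(e)=\sum_{j<n}e_j\lambda^j,\qquad z_j(e)=\lambda^{-j}V(e_{<j})\quad(0\le j\le n).
\]
We call the $z_j(e)$ the \emph{remainders} of $e$. Since $\phi_u(0)=V(u)$, the absence of exact overlaps means that
\begin{equation}\label{e-free}
V(d)\ne0\quad\text{for every nonzero word $d$ over }\Delta .
\end{equation}

Let $\K\subset\R$ be the number field generated by $\lambda$ and $D$. For a place $\nu$ of $\K$, let $|\cdot|_\nu$ be the absolute value extending the usual or a $p$-adic one on $\mathbb Q$. Put $\langle z\rangle=\max\{|z|_\nu:|\lambda|_\nu<1\}$, so that $|z|\le\langle z\rangle$. The next lemma is a version of Garsia's separation argument \cite{Ga}, in the spirit of the dual IFS of \cite[Proposition 5.1]{BF}.

\begin{lem}\label{lem-finite}
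Let $E\subset\K$ be finite and $B>0$. The remainders $z$ of words over $E$ that satisfy $\langle z\rangle\le B$ form a finite set. In particular, the set $F(E)$ of all remainders of words $e$ over $E$ with $V(e)=0$ is finite.
\end{lem}

\begin{proof}
Let $z=\sum_{i<j}e_i\lambda^{i-j}$. If $|\lambda|_\nu>1$, then $|z|_\nu$ is bounded by a geometric series. If $|\lambda|_\nu=1$, then $\nu$ is non-archimedean, so $|z|_\nu\le\max_{a\in E}|a|_\nu$. Hence the numbers in question are bounded at every place, and by $1$ at all but finitely many places. Such a subset of $\K$ is finite. If $V(e)=0$, then $z_j(e)=-\sum_{i\ge j}e_i\lambda^{i-j}$, so $\langle z_j(e)\rangle$ is bounded.
\end{proof}

Throughout, $F=F(\Delta-\Delta)$. This set is symmetric and contains $0$.

We write $H$ for Shannon entropy. If $\xi$ takes values in a finite set $\mathcal X$, then for any function $f$,
\begin{equation}\label{e-gibbs}
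H(\xi)\le\E f(\xi)+\log\sum_{x\in\mathcal X}e^{-f(x)},
\end{equation}
with equality when the law of $\xi$ is proportional to $e^{-f}$. A nonnegative integer variable of mean at most $x$ has entropy at most $(1+x)\log(1+x)-x\log x$. The letters $C$ and $c$ denote positive constants that may change from line to line.

\section{The results of Shmerkin and Evertse}\label{S-3}

We use Shmerkin's theorem in the form recorded in \cite[Theorem 3.1(ii)]{BF}.

\begin{thm}[\cite{Sh}]\label{thm-S}
Let $r\in(0,1)$ be algebraic, and let $\zeta_j$ be i.i.d.\ with values in a finite set of real algebraic numbers. Let $\sigma$ and $\sigma_n$ be the laws of $\sum_{j\ge0}\zeta_jr^j$ and $\sum_{j<n}\zeta_jr^j$. Then for $q>1$,
\[
\tau_\sigma(q)=\min\Big\{q-1,\ \lim_{n\to\infty}\frac{\log\sum_x\sigma_n(\{x\})^q}{n\log r}\Big\}.
\]
\end{thm}

The following form of the AWSC allows exact overlaps. When $\lambda^{-1}$ is an algebraic integer it is contained in \cite[Theorem 1.3]{BF}, whose proof we follow.

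\begin{lem}\label{lem-awsc}
Let $m\ge1$, and let $E\subset\K$ be finite with $\lambda^m\#E<1$. Any interval of length $\lambda^{mn}$ contains at most $e^{o(n)}$ distinct numbers $\sum_{j<n}e_j\lambda^{mj}$ with $e_j\in E$.
\end{lem}

\begin{proof}
Let $f=\#F(E-E)$, defined with $\lambda^m$ in place of $\lambda$. Fix $L$, let $E_L$ be the set of the above sums with $L$ terms, and let $N=\#E_L$. Apply Theorem \ref{thm-S} with $r=\lambda^{mL}$ and $\zeta_j$ uniform on $E_L$.

If two sequences in $E_L^n$ have the same sum, their difference is determined by $n$ remainders in $F(E-E)$, taken at the multiples of $L$. So every atom of $\sigma_n$ has mass between $N^{-n}$ and $(f/N)^n$. Since $Nr<1$, the theorem gives $\tau_\sigma(q)\ge(q-1)\log(f/N)/\log r$. Letting $q\to\infty$, we see that intervals of length $O(r^n)$ have $\sigma$-measure at most $(f/N)^ne^{o(n)}$. Hence an interval of length $r^n$ contains at most $f^ne^{o(n)}$ sums with $Ln$ terms. Now let $L\to\infty$.
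\end{proof}

Next we recall a consequence of the subspace theorem. Let $\|\cdot\|_\nu$ be the power of $|\cdot|_\nu$ given by the local degree, so that the product formula holds.

\begin{thm}[{\cite[Theorem 2]{Ev}}]\label{thm-E}
Let $S$ be a finite set of places of $\K$ containing the archimedean ones. Let $g\ge1$ and $\delta>0$. There is $c>0$ such that for all algebraic integers $x_1,\dots,x_g\in\K$ with no vanishing nonempty subsum,
\[
|x_1+\dots+x_g|\prod_{i=1}^g\prod_{\nu\in S}\|x_i\|_\nu\ \ge\ c\,X^{-\delta}\max_i|x_i|,
\]
where $X$ is the largest modulus of a conjugate of one of the $x_i$.
\end{thm}

\begin{lem}\label{lem-sparse}
Let $A,R>0$ and let $l$ be large enough. If $e\in(\Delta-\Delta)^l$ satisfies $|z_l(e)|\le R$ and $|e|\le A\log l$, then $z_j(e)=0$ for some $j\ge l-\sqrt l$. Consequently $z_i(e)\in F$ for all $i\le j$.
\end{lem}

\begin{proof}
Delete the letters before the last vanishing remainder. It then suffices to show that $|e|/\log l\to\infty$ uniformly over words with $|z_l|\le R$ and $z_j=z_j(e)\ne0$ for $1\le j\le l$. All remainders of such a word are bounded in modulus by a constant $R'$.

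Choose a positive integer $Q$ such that $Q/\lambda$ and all $Qa$, $a\in\Delta$, are algebraic integers. Let $S$ consist of the archimedean places and those at which $Q$ or $\lambda$ is not a unit. For $m\ge1$ we have $\|z_m\|_\nu\le1$ outside $S$ and $\|z_m\|_\nu\le e^{Cm}$ on $S$. By the product formula,
\[
\prod_{\nu\in S}\|z_m\|_\nu\le e^{Cm},\qquad |z_m|\ge e^{-Cm}.
\]

Fix integers $g,\Lambda\ge2$. Suppose that $[m,\Lambda m)\subset[0,l)$ contains fewer than $g$ nonzero letters. Then it contains a run $[j,j')$ of zeros with $j'-j\ge(\Lambda-1)m/g-1$, and $|z_j|\le R'\lambda^{j'-j}$. On the other hand,
\[
z_j=\lambda^{m-j}z_m+\sum_{m\le i<j}e_i\lambda^{i-j}
\]
is a nonzero sum of at most $g$ nonzero terms, each of modulus at least $e^{-Cm}$. Discard a maximal vanishing subsum and multiply by $Q^{j+1}$. The remaining terms become algebraic integers with $X\le e^{C\Lambda m}$. As $Q$ and $\lambda$ are $S$-units, the double product in Theorem \ref{thm-E} is at most $C^ge^{Cm}$. Taking $\delta=1/\Lambda$ gives
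\[
|z_j|\ge c_{g,\Lambda}\,e^{-Cm},
\]
with $C$ independent of $g$ and $\Lambda$.

For $\Lambda=C'g$ with $C'$ a large constant, the two bounds on $|z_j|$ are incompatible once $m\ge m_0(g)$. Hence
\[
|e|\ge g\Big\lfloor\frac{\log(l/m_0(g))}{\log(C'g)}\Big\rfloor .
\]
Since $g/\log(C'g)\to\infty$, the lemma follows.
\end{proof}

\section{The proof of Theorem \ref{thm-main}}\label{S-4}

Fix $\eta$, $k$ and, without loss of generality, $R\ge\Gamma$. For $\ba=(a_1,\dots,a_k)\in\Delta^k$ let
\[
w(\ba)=\eta\{b\in D:\ b+a_i\in D\text{ for all }i\},
\]
and let $\mathcal L=\{\ba:w(\ba)>0\}$. Then $w(\mathbf 0)=1$, and $w(\ba)<1$ for $\ba\ne\mathbf 0$. For a word $\bd$ over $\mathcal L$ put
\[
w(\bd)=\prod_jw(\bd_j),\qquad I(\bd)=-\log w(\bd).
\]
Thus $w(\bd)$ is the probability that adding any coordinate of $\bd$ to a random word over $D$ gives again a word over $D$. There are $c_0,c_1>0$ with $c_0|\bd|\le I(\bd)\le c_1|\bd|$. A position carrying a nonzero letter is called a \emph{change}. We use the maximum norm on $\R^k$.

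The following proposition will be proved in Section \ref{S-5}.

\begin{pro}\label{pro-key}
There is $\epsilon\in(0,c_0]$ such that, uniformly in $\by\in\R^k$,
\[
\sum_{\bd\in\mathcal L^n:\ V(\bd)=\by}w(\bd)e^{\epsilon|\bd|}=O(1),\qquad
\sum_{\bd\in\mathcal L^n:\ |V(\bd)-\by|\le\lambda^n}w(\bd)e^{\epsilon|\bd|}\le e^{o(n)}.
\]
\end{pro}

Our task is to remove the $o(n)$ from the second estimate. For $\bz\in\R^k$, call $\bd\in\mathcal L^n$ \emph{$\bz$-admissible} if $|\bz+V(\bd)|\le R\lambda^n$. Since $R\ge\Gamma$, the \emph{states} $\bz_j=\lambda^{-j}(\bz+V(\bd_{<j}))$ then satisfy $|\bz_j|\le R$. Hence every subword starting at $j$ is $\bz_j$-admissible.

In the next two lemmas $\kappa\in(0,1)$ is fixed, $M$ is large, $M_1=\lceil\kappa M\rceil$ and $M'=M+M_1$. We write $\mathcal A_t$ for the set of $\bz$-admissible words of length $M'$ with exactly $t$ changes. All bounds are uniform in $\bz$. The first lemma says that little information is needed to find the changes.

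\begin{lem}\label{lem-query}
For every $\delta>0$ there is $C_\delta$ such that the following holds for large $M$ and all $t\ge1$. The set $\mathcal A_t$ can be split into at most $e^{\delta t}M^{10}$ classes so that, given the class of $\bd$, the word $\bd_{<M}$ can be determined by adaptively querying at most $C_\delta t$ of its letters.
\end{lem}

\begin{proof}
Let $A$ be large in terms of $\delta$. Choose $l_F$ such that $\lambda^{-l_F}z\notin F$ whenever $0\ne z\in F$. Choose $l_0>\max\{l_F,4\}$ such that Lemma \ref{lem-sparse}, with the constants $4A$ and $2R$, applies to all $l\ge l_0$.

For $\bd\in\mathcal A_t$, let $N(a,l)$ be the number of changes in $[a,a+l)$. A \emph{head} is a change $a<M$ with no change in $[a-l_0,a)$. A head $a$ is \emph{heavy} if $N(a,l)>A\log l$ for all $l\in[l_0,M_1]$. Otherwise it is \emph{light}, and $l(a)$ denotes the least $l\in[l_0,M_1]$ for which this inequality fails.

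\emph{Step 1. The classes.} If two consecutive heavy heads are at distance $G$, then $l_0\le G\le M\le M_1^2$. So at least $\frac A2\log G$ changes lie between them, counting the first. These distances therefore satisfy $\sum\log G\le2t/A$.

Go through the light heads from left to right. Declare $a$ a \emph{leader} if $l(a)\ge2l_0$ and $a$ is not in the \emph{range} $[a',a'+l(a')/2)$ of an earlier leader $a'$. The ranges are disjoint. By the minimality of $l(a')$, the range of $a'$ contains at least $\frac A2\log l(a')$ changes. Hence $\sum\log l(a')\le2t/A$, summing over the leaders.

Give a light head the \emph{scale} $\lfloor l(a')/2\rfloor$ if it lies in the range of a leader $a'$, and the scale $l_0$ otherwise. In both cases a light head $a$ of scale $l$ satisfies $l_0\le l\le M_1$ and
\begin{equation}\label{e-light}
N(a,l)\le2A\log l.
\end{equation}

Number the changes from left to right, and call these numbers ranks. The class of $\bd$ records:
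\begin{itemize}
\item the number of changes before $M$;
\item the ranks and positions of the heavy heads;
\item for each leader $a'$, the value $l(a')$ and the ranks of the first and last change in its range.
\end{itemize}
There are at most $1+2t/A$ heavy heads and at most $2t/A$ leaders. There are $e^{O(t/A)}$ sequences of integers $G\ge4$ with $\sum\log G\le2t/A$. So the number of classes is at most $M^{10}e^{O(t\log A/A)}$, which is at most $M^{10}e^{\delta t}$ for large $A$.

\emph{Step 2. The queries.} We read $\bd_{<M}$ from left to right. After each change we query the next $l_0$ positions, as far as they are below $M$. So we only have to locate the heads. Suppose that all changes before the next head $a$ are known. The class tells us whether there is such a head, and gives either its position or its scale $l$.

In the second case, consider all $\bz$-admissible words of length $M'$ that agree with the part already read, have their next change before $M$, and satisfy \eqref{e-light} at that change with the scale $l$. The word $\bd$ is one of them. Choose one, $\bd^*$, whose next change $a^*$ is as late as possible. Then $a\le a^*$, and $a^*$ is known to us. We claim that $\bd$ has no $l_F$ consecutive zeros in $[a,a^*)$.

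Suppose that $a<a^*$, and choose a coordinate in which $\bd_a\ne0$. Let $e$ be this coordinate of $\bd-\bd^*$, restricted to $[a,a+l)$. The two words have the same state at $a$, so $|z_l(e)|\le2R$. Also $|e|\le4A\log l$. By Lemma \ref{lem-sparse}, $z_j(e)=0$ for some $j>0$. Before $a^*$ the letters of $e$ lie in $\Delta$, so \eqref{e-free} forces $j>a^*-a$. Thus $z_1(e),\dots,z_{a^*-a}(e)$ are nonzero elements of $F$. The claim follows from the choice of $l_F$.

We therefore find $a$ by querying $a^*,a^*-1,\dots$ until we meet $l_0$ consecutive zeros or reach the part already read. Every queried position lies within $l_0$ of a change, so $C_\delta=2l_0+1$ will do.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem-super}
There is $C=C(\kappa)$ such that for large $M$, every random $\bz$-admissible word $\xi$ of length $M'$ satisfies
\[
H(\xi_{<M})\le\E I(\xi)-\frac\epsilon4\,\E|\xi|+C.
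\]
\end{lem}

\begin{proof}
The integer $|\xi|$ has entropy at most $\frac\epsilon4\E|\xi|+C$. Conditioning on it, we see that it suffices to prove
\begin{equation}\label{e-goal}
H(\xi_{<M})\le\E I(\xi)-\frac\epsilon2\,t+C
\end{equation}
when $\xi$ takes values in $\mathcal A_t$. Let $\delta=\epsilon/10$, and let $\varrho>0$ be a small constant, to be chosen in Case (iii). Note that each letter contributes a nonnegative amount to $I(\bd)-\epsilon|\bd|$.

\emph{Case (i): $t\le(10/\delta)\log M$.} Apply Lemma \ref{lem-sparse} to each coordinate of the difference of two words in $\mathcal A_t$. As $M'-\sqrt{M'}\ge M$, the remainder at time $M$ lies in $F$. So $V(\xi_{<M})$ takes at most $(\#F)^k$ values. Now \eqref{e-goal} follows from \eqref{e-gibbs} and the first estimate of Proposition \ref{pro-key}.

\emph{Case (ii): $t\ge\varrho M_1/2$.} By \eqref{e-gibbs} and the second estimate, $H(\xi)\le\E I(\xi)-\epsilon t+o(M)$. This implies \eqref{e-goal}.

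\emph{Case (iii): $(10/\delta)\log M<t<\varrho M_1/2$.} Put $m=\lfloor\varrho M_1/t\rfloor$, so that $\varrho M_1/2\le mt\le\varrho M_1$. Let $\xi^1,\dots,\xi^m$ be independent copies of $\xi$. Let $\bn=(n_1,\dots,n_m)$ be independent of them and uniform on $\{0,\dots,M_1-1\}^m$. Shift $\xi^i$ to the right by $n_i$, and keep only the positions in $[0,M')$. The first $M$ letters of each copy survive.

Let $Y_j$ be the number of shifted copies with a change at $j$. It is a sum of independent indicators, with $\E Y_j\le\varrho$. Hence $\E[Y_j\mathbf 1_{Y_j\ge2}]\le\E[Y_j(Y_j-1)]\le\varrho^2$. Let $S$ record, at each position, the multiset of nonzero letters there, without saying which copies they come from. Split $S$ into two parts. The word $S^0$ carries the unique nonzero letter where $Y_j=1$, and zero elsewhere. The part $S^1$ records the multisets where $Y_j\ge2$. Bounding the entropy of the multiplicity of each letter at each position, we get
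\begin{equation}\label{e-S1}
H(S^1)\le CM\varrho^2\log(1/\varrho).
\end{equation}

The value under $V$ of the $i$-th shifted copy is within $R\lambda^{M'}$ of $-\lambda^{n_i}\bz$. So, given $\bn$ and $S^1$, the vector $V(S^0)$ lies in a known cube of side $2mR\lambda^{M'}$, where $m\le M$. By \eqref{e-gibbs} and the second estimate of Proposition \ref{pro-key},
\begin{equation}\label{e-S0}
\begin{split}
H(S^0\mid S^1,\bn)&\le\E\big[I(S^0)-\epsilon|S^0|\big]+o(M)\\
&\le m\big(\E I(\xi)-\epsilon t\big)+o(M).
\end{split}
\end{equation}

Next we recover one copy from the superposition. Run the procedure of Lemma \ref{lem-query} on $\xi^i$. For $1\le r\le C_\delta t$, let $B_r$ be the answer to the $r$-th query if some other copy has a change at the corresponding shifted position. Otherwise, or if there is no $r$-th query, let $B_r$ be a blank. The queried positions depend only on $\xi^i$ and $n_i$, which are independent of the other copies and their shifts. So $B_r$ is a blank with probability at least $1-\varrho$, and $H(B_r)\le C\varrho\log(1/\varrho)$. When $B_r$ is a blank, the answer to the query can be read from $S$ and $n_i$. Thus $S$, $\bn$, the class of $\xi^i$ and the $B_r$ determine $\xi^i_{<M}$. Therefore
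\begin{equation}\label{e-dec}
H(\xi^i_{<M}\mid S,\bn)\le\delta t+10\log M+CC_\delta\,t\varrho\log(1/\varrho).
\end{equation}

Finally, by independence,
\[
mH(\xi_{<M})=H(\xi^1_{<M},\dots,\xi^m_{<M}\mid\bn)\le H(S\mid\bn)+\sum_{i=1}^mH(\xi^i_{<M}\mid S,\bn).
\]
Insert \eqref{e-S1}--\eqref{e-dec} and divide by $m$. Using $M/m\le2t/(\kappa\varrho)$ and $10\log M<\delta t$, we obtain
\[
H(\xi_{<M})\le\E I(\xi)-\epsilon t+t\Big(2\delta+C(\kappa^{-1}+C_\delta)\varrho\log\frac1\varrho+\frac{o(1)}{\kappa\varrho}\Big).
\]
For $\varrho$ small and then $M$ large, the bracket is at most $5\delta=\epsilon/2$. This proves \eqref{e-goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\kappa=\epsilon/(512c_1)$, and let $\xi$ be any random $\mathbf 0$-admissible word of large length $L$. Let $i_0$ be a large constant, and let $i_1$ be the largest integer with $4^{i_1+1}\le L$. For $i_0\le i\le i_1$, the interval $[L-2\cdot4^i,L-4^i)$ contains at least $1/(64\kappa)$ disjoint intervals of length $\lceil16\kappa4^i\rceil$. Let $J_i$ be the one with the smallest expected number of changes, and let $a_i$ be its left endpoint. Then $\bigcup_iJ_i$ contains on average at most $64\kappa\,\E|\xi|$ changes.

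The points $a_i$ cut $[0,L)$ into $O(\log L)$ windows. The last window has bounded length. The window ending at $a_i$ has length $M\in[2\cdot4^i,16\cdot4^i]$, so the next $\lceil\kappa M\rceil$ positions lie in $J_i$. Apply Lemma \ref{lem-super} to each such window, conditionally on the preceding letters, and add up. This gives
\[
H(\xi)\le\E I(\xi)+\Big(64\kappa c_1-\frac\epsilon4\Big)\E|\xi|+C\log L
=\E I(\xi)-\frac\epsilon8\E|\xi|+C\log L.
\]
By the case of equality in \eqref{e-gibbs},
\begin{equation}\label{e-poly}
\sum_{\bd}w(\bd)e^{\epsilon|\bd|/8}\le L^C,
\end{equation}
where the sum is over the $\mathbf 0$-admissible words of length $L$.

Let $\Sigma_L$ be the sum of $w(\bd)$ over those words for which $\bd_0\ne\mathbf 0$. By \eqref{e-free}, some coordinate of such a word has no vanishing remainder after time $0$. So Lemma \ref{lem-sparse} shows that $|\bd|/\log L\to\infty$ uniformly. With \eqref{e-poly}, this gives $\Sigma_L=O(L^{-A})$ for every $A$.

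Associate to $k$ neighbours $v^1,\dots,v^k$ of $u\in D^n$ the word with coordinates $v^i-u$, and delete its initial zero letters. We find
\[
\sum_{u\in D^n}\eta_u(\#\cN_R(u))^k=1+\sum_{L=1}^n\Sigma_L.
\]
For $k=1$ we also have $\eta\{\dep_R\ge L\}\le\sum_{L'\ge L}\Sigma_{L'}$. The theorem follows.
\end{proof}

\section{The proof of Proposition \ref{pro-key}}\label{S-5}

The difficulty here is that, despite \eqref{e-free}, a number $y$ may equal $V(d)$ for many words $d$ over $\Delta$. We first construct a word that controls this ambiguity. For $u,v\in D^n$ put $o(u,v)=\lambda^{-n}(V(v)-V(u))$. The maximality argument below is the usual one for the weak separation condition; compare \cite{Sc,FL}.

\begin{lem}\label{lem-marker}
There is a word $b^+$ over $D$ such that $o(u,v)\notin F\cap(0,\infty)$ whenever $u$ ends with $b^+$ and $v$ has the same length as $u$. There is likewise a word $b^-$ for $F\cap(-\infty,0)$.
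\end{lem}

\begin{proof}
We may assume that $F\ne\{0\}$, and by symmetry we need only find $b^+$. Put
\[
\gamma=\langle\lambda\rangle\in[\lambda,1),\qquad B=\max_{z\in F}\langle z\rangle,\qquad \Gamma_1=\frac{\max_{a\in\Delta}\langle a\rangle}{1-\gamma}.
\]
If $u',v'$ are obtained from $u,v$ by deleting the last $j$ letters, then
\begin{equation}\label{e-prefix}
\langle o(u',v')\rangle\le\gamma^j\langle o(u,v)\rangle+\Gamma_1.
\end{equation}
Say that $v$ is \emph{close} to $u$ if $\langle o(u,v)\rangle\le\Gamma_1+1$. By Lemma \ref{lem-finite} and \eqref{e-free}, the number of words close to $u$ is bounded. Let $b$ maximize it. Since $o(ab,av)=o(b,v)$, for any word $a$ all words close to $ab$ begin with $a$.

Suppose that $b^+$ does not exist. Let $j$ be large and $P=\lfloor\gamma^{-j}/B\rfloor$. Let $b^0$ be $b$ followed by any $j$ letters, and let $n$ be its length. We construct $b^1,\dots,b^P\in D^n$ with $o(b^i,b^{i+1})\in F\cap(0,\infty)$. Given $b^i$ with $i<P$, there are words $a,v$ with $o(ab^i,v)\in F\cap(0,\infty)$. Then $\langle o(ab^0,v)\rangle\le(i+1)B\le\gamma^{-j}$. By \eqref{e-prefix}, deleting the last $j$ letters of $v$ gives a word close to $ab$. So $v$ has the form $ab^{i+1}$, as required.

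The words $b^i$ are distinct, and their values lie in an interval of length $\gamma^{-j}\lambda^n$. Let $j'\le j$ be least with $\lambda^{-j'}\ge\gamma^{-j}$. By Lemma \ref{lem-awsc} and \eqref{e-free}, the $b^i$ have only $e^{o(j)}$ different prefixes of length $n-j'$. Hence $c\lambda^{-j'}\le P\le e^{o(j)}\ell^{j'}$. As $j'\ge cj$ and $\ell\lambda<1$, this is false for large $j$.
\end{proof}

Fix $n$ and $y\in V(\Delta^n)$, and let
\[
\cU_y=\{u\in D^n:\ V(u)+y\in V(D^n)\}.
\]
Each $u\in\cU_y$ has a unique \emph{partner} $v\in D^n$ with $V(v)=V(u)+y$. For $0\le j\le n$, let $Z_j$ be the set of the numbers $\sum_{j\le i<n}(u_i-v_i)\lambda^{i-j}$ arising from all such pairs. Then
\[
Z_j\subset[-\Gamma,\Gamma],\qquad Z_j-Z_j\subset F.
\]
Let $u$ be any word over $D$ on an interval $[a,a')\subset[0,n)$. A \emph{path} for $u$ is a sequence $x_j\in Z_j$, $a\le j\le a'$, such that
\[
x_{j+1}=\lambda^{-1}(x_j+v_j-u_j)\quad\text{with }v_j\in D.
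\]
The numbers associated above with $u\in\cU_y$ and its partner form a path. The constants below do not depend on $n$ or $y$.

Choose $\theta>0$ such that every nonzero element of $F+\lambda^{-1}\Delta$ has modulus greater than $3\theta/\lambda$. Call $j$ \emph{passive} if $Z_j$ meets $[-\theta,\theta]$, and \emph{active} otherwise. At a passive time the intersection is a single point $\chi_j$. If $j$ and $j+1$ are both passive, then
\begin{equation}\label{e-passive}
\chi_{j+1}=\lambda^{-1}\chi_j.
\end{equation}
Indeed, $\lambda^{-1}(\chi_j+d)\in Z_{j+1}$ for some $d\in\Delta$. So $\lambda^{-1}\chi_j-\chi_{j+1}$ lies in $F+\lambda^{-1}\Delta$, and its modulus is at most $2\theta/\lambda$.

Choose $N$ with $\lambda^N\Gamma\le\theta$. Say that a word has a \emph{top run} at $j$ if its letters on $[j,j+N)$ all equal $\max D$. Since $x_j=\sum_{i<N}(u_{j+i}-v_{j+i})\lambda^i+\lambda^Nx_{j+N}$, every path satisfies
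\begin{equation}\label{e-run}
\begin{aligned}
x_j&\ge-\theta&&\text{if $u$ has a top run at $j$},\\
x_j&\le\theta&&\text{if $v$ has a top run at $j$}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem-count}
There is $L_1$ with the following property. If $J\subset[a,a']$ has at least $L_1$ elements, then some word on $[a,a')$ has no path with $|x_j|>\theta$ for all $j\in J$.
\end{lem}

\begin{proof}
Suppose that every word $u$ has such a path. Choose one, and let $v(u)$ be the corresponding word $(v_j)$. Let $l$ be the length of $b^+$. Choose $J'\subset J$ with $\#J'\ge c\#J-C$ such that the intervals $[j-l,j+N)$, $j\in J'$, are disjoint and contained in $[a,a')$. In this proof, probabilities refer to the uniform distribution on words.

There is a set $\Omega$ of words, of probability at least $(\#F)^{-2}$, whose paths all have the same $x_a$ and the same $x_{a'}$. On $\Omega$ the number $V(v(u))-V(u)$ is constant. By \eqref{e-free}, the map $u\mapsto v(u)$ is injective on $\Omega$.

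Call $j\in J'$ \emph{marked} for $u$ if $u$ has $b^+$ just before $j$ and a top run at $j$. These are independent events of probability $\ell^{-l-N}$. So, if $\#J'$ is large, at least half of the words in $\Omega$ have at least $c\#J'$ marked times.

Let $j$ be marked for $u\in\Omega$. By \eqref{e-run}, its path has $x_j>\theta$. We claim that no $v(u')$ with $u'\in\Omega$ agrees with $v(u)$ before $j$ and has a top run at $j$. Otherwise the path of $u'$ would have $x_j'\le\theta$. Then
\[
o(u|_{[a,j)},u'|_{[a,j)})=x_j-x_j'\in F\cap(0,\infty),
\]
contrary to Lemma \ref{lem-marker}.

Call $j\in J'$ \emph{dangerous} for a word $v$ if $v|_{[a,j)}$ followed by a top run is not a prefix of any word in $v(\Omega)$. This depends only on the letters before $j$. A word in $v(\Omega)$ has no top run at a dangerous time. Hence the words in $v(\Omega)$ with at least $c\#J'$ dangerous times have probability at most $(1-\ell^{-N})^{c\#J'}$. By the claim and injectivity, they have probability at least $\frac12(\#F)^{-2}$. This is impossible when $\#J$ is large.
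\end{proof}

\begin{lem}\label{lem-kill}
There is $L_2$ such that for each $j_0\in[L_2,n-L_2]$, some word on $[j_0-L_2,j_0+L_2)$ has $|x_{j_0}|\le\theta$ along all its paths.
\end{lem}

\begin{proof}
Let $L_3$ be $L_1$ plus the total length of $b^+$ and $b^-$, and put $L_2=L_1(L_3+2)+N+1$. If $[j_0-L_2,j_0]$ contains $L_1$ active times, Lemma \ref{lem-count} gives a word with no path at all.

Otherwise this interval contains $L_3+1$ consecutive passive times. Extending them to the right, we find $j_1\le j_0$ such that all times in $[j_1-L_3,j_1]$ are passive, and either $j_1=j_0$ or $j_1+1$ is active. Assume that $\chi_{j_1}\le0$. The other case is symmetric, with $b^-$ and $\min D$.

Let $u$ have $b^+$ just before $j_1$, followed by $N+1$ letters $\max D$. On the part of $[j_1-L_3,j_1)$ before $b^+$, use the word given by Lemma \ref{lem-count}, with $J$ the set of all times of that part. Choose the remaining letters arbitrarily.

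Any path for $u$ has $x_j=\chi_j$ at some $j\ge j_1-L_3$ that is no later than the start of $b^+$. By \eqref{e-passive},
\[
x_{j_1}-\chi_{j_1}=o(u|_{[j,j_1)},v|_{[j,j_1)}).
\]
This number lies in $F$, so it is nonpositive by Lemma \ref{lem-marker}. Hence $x_{j_1}\le0$, and then $x_{j_1+1}\le0$ because $u_{j_1}=\max D$. By \eqref{e-run}, both numbers lie in $[-\theta,0]$. If $j_1=j_0$ this is the assertion. If $j_1+1$ is active, it shows that there is no path.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-key}]
Put $P(y)=\eta(\cU_y)$. Fix $m$ so large that $\ell^{m+2}\lambda^m<1$. We divide the proof into three steps. In the first two we take $k=1$.

\emph{Step 1. There is $\epsilon_1>0$ such that}
\begin{equation}\label{e-local}
\sum_{d:\,V(d)=y}w(d)e^{\epsilon_1|d|}\le C\,P(y)^{1-1/m}.
\end{equation}

The left side equals $\sum_{u\in\cU_y}\eta_ue^{\epsilon_1|v-u|}$, where $v$ is the partner of $u$. Let $W(u)$ be the set of times at which the path of this pair has $|x_j|>\theta$. Since $v_j-u_j=\lambda x_{j+1}-x_j$, we have $|v-u|\le2\#W(u)$.

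Any set $J$ of times contains at least $c\#J-C$ centres of disjoint windows as in Lemma \ref{lem-kill}. If $u$ agrees on one of these windows with the word given by that lemma, then $W(u)\not\supset J$. By independence,
\begin{equation}\label{e-W}
\eta\{u\in\cU_y:W(u)\supset J\}\le Ce^{-c_2\#J}
\end{equation}
for some $c_2>0$. Let $a$ be the number of active times. They all belong to $W(u)$, so $P(y)\le Ce^{-c_2a}$.

The passive times form at most $a+1$ intervals. Suppose that $x_j=\chi_j$ and $x_{j'}=\chi_{j'}$ for two times $j<j'$ in the same interval. By \eqref{e-passive} and \eqref{e-free}, $u$ and $v$ agree on $[j,j')$, so $W(u)$ misses $[j,j']$. Thus $W(u)$ meets each passive interval in an initial and a final segment. It is therefore determined by $2(a+1)$ nonnegative integers with sum at most $\#W(u)$. Summing \eqref{e-W} over the possible sets gives
\[
\sum_{u\in\cU_y}\eta_ue^{c_2\#W(u)/2}\le C^{a+1}\le C\,P(y)^{-C}.
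\]
By H\"older's inequality, for $0<\sigma<1$,
\[
\sum_{u\in\cU_y}\eta_ue^{\sigma c_2\#W(u)/2}\le C\,P(y)^{1-\sigma(1+C)}.
\]
Taking $\sigma$ small proves \eqref{e-local}.

\emph{Step 2. For every interval $Y$ of length $2\lambda^n$,}
\begin{equation}\label{e-slack}
\sum_{y\in Y}P(y)^{1-1/m}\le e^{o(n)}.
\end{equation}

For $0\le r<m$, let $\cU_y^r$ be the set of words in $D^n$ that agree with some word of $\cU_y$ outside the positions $j\equiv r\pmod m$. The Loomis--Whitney inequality for product measures \cite{Fi} gives $P(y)^{m-1}\le\prod_r\eta(\cU_y^r)$. Hence
\[
P(y)^{1-1/m}\le\frac1m\sum_{r}\eta(\cU^r_y).
\]
If $u\in\cU_y^r$, then $V(u)+y$ is the value of a word with letters in $D+\Delta$ at the positions $j\equiv r$, and in $D$ elsewhere. A block of $m$ such letters has at most $\ell^{m+2}$ values. By Lemma \ref{lem-awsc}, each $u$ therefore belongs to $\cU^r_y$ for only $e^{o(n)}$ numbers $y\in Y$. Integrating over $u$ proves \eqref{e-slack}.

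\emph{Step 3. The general case.} Let $\epsilon=\min\{c_0,\epsilon_1/k\}$. For sets $Y_1,\dots,Y_k\subset\R$ put
\[
X_i(u)=\sum_{v\in D^n:\ V(v)-V(u)\in Y_i}e^{\epsilon|v-u|}.
\]
Let $G$ bound the number of terms in these sums. By H\"older's inequality,
\[
\begin{split}
\sum_{V(\bd)\in Y_1\times\dots\times Y_k}w(\bd)e^{\epsilon|\bd|}
&\le\sum_u\eta_u\prod_iX_i(u)\le\max_i\sum_u\eta_uX_i(u)^k\\
&\le G^{k-1}\max_i\sum_{V(d)\in Y_i}w(d)e^{\epsilon_1|d|}.
\end{split}
\]
If the $Y_i$ are points, then $G=1$, and \eqref{e-local} gives the first estimate. If they are intervals of length $2\lambda^n$, then $G=e^{o(n)}$ by Lemma \ref{lem-awsc} and \eqref{e-free}. The second estimate then follows from \eqref{e-local} and \eqref{e-slack}.
\end{proof}

\section{The proof of Theorems \ref{thm-Lq} and \ref{thm-pack}}\label{S-6}

Take $R=\Gamma+2$, and let $\lambda^{n+1}<r\le\lambda^n$. Two words in $D^n$ whose cylinders meet the same ball of radius $r$ are neighbours. If $u\in D^n$ and $x\in\phi_u(K)$, then $B(x,r)$ contains a subcylinder of $\phi_u(K)$ of generation $n+O(1)$. Hence
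\begin{equation}\label{e-ball}
c\,p_u\le\mu(B(x,r))\le\sum_{v\in\cN_R(u)}p_v\le p_u\,(\min_ap_a)^{-\dep_R(u)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-Lq}]
(i) Let $\eta_a=p_a^q\lambda^{-T(q)}$, so that $p_u^q=\lambda^{nT(q)}\eta_u$. Consider a family of disjoint balls $B_i$ of radius $r$ centred in $K$. Each cylinder of generation $n$ meets boundedly many of them. For $q\le0$, the lower bound in \eqref{e-ball} gives $\sum_i\mu(B_i)^q\le C\sum_up_u^q$. For $0<q\le1$ the same inequality follows from the subadditivity of $x^q$. For $q>1$, H\"older's inequality and Theorem \ref{thm-main} give
\[
\sum_i\mu(B_i)^q\le C\sum_{u\in D^n}p_u^q(\#\cN_R(u))^{q-1}\le C\lambda^{nT(q)}.
\]

For the lower bound, Theorem \ref{thm-main} provides $L$, independent of $n$, such that the words of depth at most $L$ have $\eta$-measure at least $1/2$. Select one of them with the largest $\eta_u$, discard its at most $\ell^L$ neighbours, and repeat. No two selected words are neighbours, and their total measure is at least $\ell^{-L}/2$. Balls of radius $r$ centred in their cylinders are disjoint. By \eqref{e-ball}, these balls have $\mu$-measure comparable to $p_u$. Hence $\Theta_\mu(q,r)\ge c\lambda^{nT(q)}$.

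(ii) Let $\omega$ have law $p$, and let $u$ be its prefix of length $n$. Let $Q$ be the dyadic interval of length $r$ containing $\pi\omega$, where $r$ is a power of $2$. Then $H(Q\mid u)=O(1)$. By Theorem \ref{thm-main}, $H(u\mid Q)\le\E\log\#\cN_R(u)=O(1)$. So $H(Q)=H(u)+O(1)=T'(1)\log(1/r)+O(1)$.

(iii) By Theorem \ref{thm-main} and the Borel--Cantelli lemma, for $\eta$-a.e.\ $\omega$ the prefix of length $n$ has depth at most $n^\delta$ for all large $n$. The first assertion now follows from \eqref{e-ball}.

Take $\eta$ as in (i). The law of large numbers shows that $\pi\omega\in E_\mu(T'(q))$ almost surely. Applying the first assertion with $\eta$ in place of $p$, we see that $\eta\circ\pi^{-1}$ has local dimension $qT'(q)-T(q)$ almost everywhere. This gives the lower bound for $\dim_HE_\mu(T'(q))$. The upper bound is the general inequality $\dim_HE_\mu(\alpha)\le q\alpha-\tau_\mu(q)$ (see \cite{LN}), together with (i).
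\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pack}]
Let $p$ be uniform, so that $p_u=\lambda^{ns}$. By \eqref{e-ball}, $\mu(B(x,r))\ge cr^s$ for all $x\in K$ and $r<1$. Hence $\mathcal P^s(K)<\infty$. By \eqref{e-ball} and Theorem \ref{thm-main},
\[
\int\lambda^{-ns}\mu(B(x,\lambda^n))\,d\mu(x)\le\sum_{u\in D^n}p_u\,\#\cN_R(u)\le C.
\]
Fatou's lemma shows that $\liminf_{r\to0}r^{-s}\mu(B(x,r))<\infty$ for $\mu$-a.e.\ $x$. The density theorem for packing measures \cite[Proposition 2.2]{Fa} now gives $\mathcal P^s(K)>0$.
\end{proof}

\end{document}
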